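\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\bd}{\partial}
\newcommand{\x}{\times}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Int}{\mathrm{int}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Boundary Dehn twists on nuclei]{Boundary Dehn twists on nuclei
with multiple fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

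\begin{document}

\begin{abstract}
We prove that the boundary Dehn twist of the nucleus $N(n)_{p,q}$ is not
smoothly isotopic to the identity when $n\geq 3$ and $pq\geq 3$. This answers
a question of Konno, except for $n=2$ and for $pq=2$. For every even
$n\geq 4$ it singles out the standard nucleus among the $N(n)_{p,q}$
homeomorphic to it. We obtain a similar result for knot surgery.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The question studied here is how the boundary Dehn twist of the nucleus of an
elliptic surface depends on the smooth structure. On the standard nucleus
$N(n)$, $n\geq2$, the twist is smoothly trivial
\cite[proposition 2.25]{KLMM1}. Konno~\cite{Konno} has shown that it is
non-trivial on $N(n)_{p,q}$ when $n\equiv 0\pmod 4$ and $p$, $q$ are odd and
not both $1$. He asks whether, in general, it is trivial only for
$(p,q)=(1,1)$. Our purpose is to remove the congruence conditions on $n$, $p$
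and $q$. Two extreme cases are left undecided, see remark~\ref{rem:open}.

All manifolds are smooth, compact and oriented. Homology has integer
coefficients, and on a closed four-manifold we identify $H_2$ with $H^2$. For a
four-manifold $W$, let $\Diff_\bd(W)$ be the group of diffeomorphisms which are
the identity near $\bd W$. The Torelli group
$\cT(W)\subset\pi_0\Diff_\bd(W)$ consists of the classes acting trivially on
$H_2(W)$.

\begin{defn}
\label{def:twist}
Suppose the circle acts on $\bd W$. Take a collar $\bd W\x[0,1]$ with
$\bd W=\bd W\x\{1\}$, and a function $\rho$ on $[0,1]$ equal to $0$ near $0$
and to $1$ near $1$. The {\bf boundary Dehn twist} $\tau_W\in\cT(W)$ is given
on the collar by
$$
  (y,s)\mapsto (e^{2\pi i\rho(s)}\cdot y,\,s),
$$
and is the identity elsewhere. We call $\tau_W$ {\bf essential} if none of its
odd powers lies in the commutator subgroup of $\cT(W)$. In particular, an
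essential twist is not isotopic to the identity in $\Diff_\bd(W)$.
\end{defn}

The nucleus $N(n)$ is a regular neighbourhood of the union of a cusp fibre and
a section of square $-n$ in an elliptic surface~\cite{Gompf}. Its boundary is
the homology sphere $-\Sigma(2,3,6n-1)$, which we equip with the Seifert
circle action. This action is unique up to isotopy and inversion. Let
$U\cong T^2\x D^2$ be a neighbourhood of a regular fibre close to the cusp, and
let $F$ be the class of a fibre in $\bd U$. For a four-manifold $Z$ with $\bd Z$
identified with $\bd U$, put
$$
  N(n)_Z=(N(n)-\Int U)\cup Z,\qquad K3_Z=(K3-\Int U)\cup Z,
$$
where $K3$ is an elliptic $K3$ surface with a section and a cusp fibre.

\begin{defn}
\label{def:admissible}
We say that $Z$ is {\bf admissible} if $N(n)_Z$ and $K3_Z$ are simply connected
and $K3_Z$ has $b^+=3$ and $b^-=19$. A characteristic class $c\in H^2(K3_Z)$ is
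an {\bf odd basic class} if its Seiberg--Witten invariant $\SW(c)$ is odd.
\end{defn}

There are two standard families of admissible $Z$. Logarithmic transforms of
coprime multiplicities $p,q\geq1$ on two fibres in $U$ give $N(n)_{p,q}$ and
$K3_{p,q}$. In this case $F=pq\,f$ for a class $f\in H_2(N(n)_{p,q})$. Knot
surgery on a fibre, with a knot $K\subset S^3$, gives $N(n)_K$ and $K3_K$.
Their invariants are known.

\begin{prop}[\cite{FS2}, \cite{FS3}]
\label{prop:FS}
The odd basic classes of $K3_{p,q}$ are
$$
  \bigl(p+q-2pq+2(aq+bp)\bigr)f,\qquad 0\leq a<p,\quad 0\leq b<q.
$$
If $\Delta_K(t)=\sum a_it^i$ is the symmetrised Alexander polynomial of $K$,
the odd basic classes of $K3_K$ are the classes $2iF$ with $a_i$ odd.
\end{prop}

Our results are the following.

\begin{thm}
\label{thm:main1}
Let $n\geq 3$ and let $p$, $q$ be coprime positive integers with $pq\geq 3$.
Then the boundary Dehn twist of $N(n)_{p,q}$ is essential.
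\end{thm}

\begin{thm}
\label{thm:main2}
Let $n\geq 3$, and suppose that $\Delta_K(t)=\sum a_it^i$ has $a_i$ odd for
some odd $i$. This holds whenever $K$ has Arf invariant one. Then the boundary
Dehn twist of $N(n)_K$ is essential.
\end{thm}

Both come from a criterion which is the same for all $n\geq3$.

\begin{thm}
\label{thm:main3}
Let $n\geq 3$, let $Z$ be admissible, and write $F=d\,f$ with
$f\in H_2(N(n)_Z)$ and $d\geq 1$. Suppose that $K3_Z$ has odd basic classes
$jf$ and $j'f$, possibly equal, where $j,j'\in\ZZ$ and
$$
  j'-j\equiv 2d \pmod 8 .
$$
Then the boundary Dehn twist of $N(n)_Z$ is essential.
\end{thm}

\begin{rem}
\label{rem:open}
We do not settle Konno's question for $n=2$, nor for $\{p,q\}=\{1,2\}$. The
proof embeds $N(n)$ in $K3\#(n-2)\bCP$ and needs at least one exceptional
class. For $\{p,q\}=\{1,2\}$ one has $d=2$ and $j,j'\in\{\pm1\}$, so the
hypothesis of theorem~\ref{thm:main3} fails.
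\end{rem}

The input from gauge theory for families is a congruence of Baraglia and
Konno~\cite{BK1}, which they applied to Dehn twists in~\cite{BK2}. Konno, Lin,
Mukherjee and Mu\~noz-Ech\'aniz~\cite{KLMM2} detected Seifert Dehn twists on
elliptic surfaces by factorising the monodromy of a Milnor fibre, and we use
the same factorisation. The role of divisibility by $8$ for the index of a
family of Dirac operators appears in~\cite{Konno}. There the result for
$N(n)_{p,q}$ is deduced from the non-triviality of the twist on the closed
surface $E(n)_{p,q}$. We use a different cap, and we make no claim about the
twist on a closed manifold. Instead we split the index of a family into a term
from the nucleus and a term from the cap. The latter does not depend on $Z$, so
it can be found from the standard nucleus. Fixing the universal term of a gluing
formula by an example is a familiar device in Donaldson theory, see for
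instance~\cite{Munoz}.

\section{Applications}
\label{sec:applic}

We begin with some consequences of the theorems. The intersection form of
$N(n)_{p,q}$ is unimodular and indefinite of rank two, and it is even exactly
when $n$ is even and $pq$ is odd~\cite{Gompf}. So by the classification of
simply connected four-manifolds with a given boundary~\cite{Boyer},
$N(n)_{p,q}$ is homeomorphic to $N(n)$ if and only if $n$ is odd or $pq$ is odd.
Likewise $N(n)_K$ is always homeomorphic to $N(n)$. These homeomorphisms can be
taken to be the identity on the boundary.

\begin{cor}
\label{cor:charac}
Let $n\geq 4$ be even. Among the nuclei $N(n)_{p,q}$ homeomorphic to $N(n)$,
the standard one is the only one whose boundary Dehn twist is smoothly trivial.
For odd $n\geq3$ the same holds, with the possible exception of $N(n)_{1,2}$.
\end{cor}

\begin{proof}
The twist of $N(n)$ is trivial, and theorem~\ref{thm:main1} covers $pq\geq 3$.
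For $n$ even, $N(n)_{1,2}$ is not homeomorphic to $N(n)$.
\end{proof}

\begin{cor}
\label{cor:exotic}
Let $W$ be one of the manifolds in theorem~\ref{thm:main1} or
theorem~\ref{thm:main2}. Then every odd power of $\tau_W$ is topologically,
but not smoothly, isotopic to the identity relative to the boundary.
\end{cor}

\begin{proof}
$W$ is simply connected and its boundary is a homology sphere. By Orson and
Powell~\cite{OP}, a homeomorphism of such a manifold which fixes the boundary
and acts trivially on $H_2(W)$ is topologically isotopic to the identity
relative to the boundary.
\end{proof}

\begin{cor}
\label{cor:circle}
For $W$ as in corollary~\ref{cor:exotic}, the Seifert action on $\bd W$ does
not extend to a smooth circle action on $W$. When $W$ is homeomorphic to
$N(n)$, it does extend to a locally linear action.
\end{cor}

\begin{proof}
Suppose there is a smooth extension. Take an equivariant collar and extend
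$\rho$ by zero. Acting by $e^{2\pi iu(\rho-1)}$, $0\leq u\leq1$, gives a path in
$\Diff_\bd(W)$ from the identity to $\tau_W$, which is impossible. For the
second statement, transport the smooth action on $N(n)$, recalled in
section~\ref{sec:proofs}, by a homeomorphism.
\end{proof}

\section{Gluing families}
\label{sec:gluing}

In this section $B$ is a closed connected oriented surface. A family means a
smooth bundle of oriented four-manifolds over $B$, and $p_1$ is the Pontryagin
class of its vertical tangent bundle. First we recall how a relation satisfied
by the twist produces a family.

\begin{lem}
\label{lem:family}
Suppose that $\tau_W^m=[\phi_1,\psi_1]\cdots[\phi_g,\psi_g]$ in
$\pi_0\Diff_\bd(W)$. Let $B$ have genus at least $g$, and let $Q\to B$ be a
principal circle bundle of Euler number $m$. Then there is a family $\cW\to B$
with fibre $W$ and boundary $Q\x_{S^1}\bd W$, whose monodromy on $H_2(W)$ is
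generated by the $\phi_i$ and $\psi_i$.
\end{lem}

\begin{proof}
Adding trivial commutators, we may suppose that $B$ has genus $g$. Over the
complement of a disc in $B$, the $\phi_i$ and $\psi_i$ define a bundle with
structure group $\Diff_\bd(W)$. Its restriction to the boundary circle is the
mapping torus of $\tau_W^m$. The maps
$$
  (y,s)\mapsto(e^{2\pi i\,mu\rho(s)}\cdot y,\,s),\qquad 0\leq u\leq 1,
$$
give a path in $\Diff(W)$ from the identity to $\tau_W^m$. This path
trivialises the mapping torus, so we can glue in $D^2\x W$. On $\bd W$ it is a
loop of rotations of degree $m$. Therefore the boundary of the resulting family
is associated to a circle bundle of Euler number $\pm m$. If necessary, we
correct the sign by pulling back by an orientation reversing diffeomorphism
of $B$.
\end{proof}

Now let $\cX\to B$ be a family whose fibre $X$ is closed and simply connected.
A spin$^c$ structure on $X$ which is invariant under the monodromy extends to
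the vertical tangent bundle, as the obstruction lies in $H^3(B)=0$
\cite[section 2]{Baraglia}. Let $\kappa\in H^2(\cX)$ be the first Chern class of
an extension. We denote by $\ind(\kappa)\in\ZZ$ the degree of the index bundle
of the corresponding family of Dirac operators. By the index theorem for
families,
\begin{equation}
\label{eqn:index}
  \ind(\kappa)=\frac1{48}\,(\kappa^3-\kappa\,p_1)[\cX].
\end{equation}
Let $H^+\to B$ be the bundle of self-dual harmonic forms on the fibres. We need
the following case of \cite[corollary 1.3]{BK1}.

\begin{prop}[\cite{BK1}]
\label{prop:BK}
Suppose that $b^+(X)\equiv3\pmod 4$ and that $H^+$ is orientable. If the
Seiberg--Witten moduli space of $\kappa|_X$ has expected dimension zero and
$\SW(\kappa|_X)$ is odd, then
$$
  \ind(\kappa)\equiv w_2(H^+)[B]\pmod 2 .
$$
\end{prop}

We shall only use that the right hand side does not depend on $\kappa$.

Suppose next that $X=W\cup_Y C$, with $Y$ a homology sphere, and that the family
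splits accordingly as $\cX=\cW\cup\cC$. Then $H_1(W)=H_1(C)=0$ and
$H_2(X)=H_2(W)\oplus H_2(C)$. Since $H^0(W,Y)=H^1(W,Y)=0$, the Serre spectral
sequence identifies $H^2(\cW,\bd\cW)$ with the invariant part of
$H^2(W,Y)\cong H_2(W)$. For an invariant class $a\in H_2(W)$, write
$\hat a\in H^2(\cW,\bd\cW)$ for the corresponding element, and also for its
image in $H^2(\cX)$. Define
\begin{equation}
\label{eqn:P}
  P_{\cW}(a)=\frac1{24}\,\bigl(4\hat a^3+6\kappa\,\hat a^2+3\kappa^2\hat a
  -\hat a\,p_1\bigr)[\cW,\bd\cW].
\end{equation}
This depends only on $\cW$, $\kappa|_{\cW}$ and $a$. We define $\hat b$ and
$P_{\cC}(b)$ in the same way for invariant $b\in H_2(C)$.

\begin{prop}
\label{prop:glue}
For invariant classes $a\in H_2(W)$ and $b\in H_2(C)$ the following hold.
\begin{enumerate}
\item $P_{\cW}(a)$ and $P_{\cC}(b)$ are integers, and
$$
  \ind(\kappa+2\hat a+2\hat b)=\ind(\kappa)+P_{\cW}(a)+P_{\cC}(b).
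$$
\item $P_{\cW}(4a)$ is even.
\item Suppose that $b^+(X)\equiv 3\pmod 4$ and that $H^+$ is orientable. If
both $\kappa|_X$ and $\kappa|_X+2a+2b$ have expected dimension zero and odd
Seiberg--Witten invariant, then
$$
  P_{\cW}(a)\equiv P_{\cC}(b)\pmod 2 .
$$
\end{enumerate}
\end{prop}

\begin{proof}
The classes $\hat a$ and $\hat b$ have disjoint supports, so $\hat a\hat b=0$.
The formula in (1) follows by expanding~\eqref{eqn:index}. Taking $b=0$ or
$a=0$ shows that each of the two terms is a difference of indices, hence an
integer.

For (2), note that $k\mapsto P_{\cW}(ka)$ is an integer valued polynomial of
degree at most three which vanishes at $k=0$. It is then an integral
combination of $\binom k1$, $\binom k2$ and $\binom k3$. At $k=4$ these are $4$,
$6$ and $4$.

Statement (3) follows from (1) and proposition~\ref{prop:BK}.
\end{proof}

\section{Proofs of the theorems}
\label{sec:proofs}

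\noindent{\em Proof of Theorem~\ref{thm:main3}.}

Put $W=N(n)_Z$. Suppose, for a contradiction, that $\tau_W^m$ is a product of
commutators in $\cT(W)$ for some odd $m$.

We start by constructing the cap. Let $R\to\CP^1$ be the Weierstrass surface
given over the affine line by
$$
  y^2=x^3+t,
$$
and near $t=\infty$ by $y'^2=x'^3+s^{11}$, where $s=1/t$, $x'=s^4x$, $y'=s^6y$.
The fibre $F_0$ over $t=0$ is a cusp, and the zero section $S$ has square $-2$.
The only singular point of $R$ is $x'=y'=s=0$, and it does not lie on $S$. The
circle acts on $R$ by
$$
  \lambda\cdot(x,y,t)=(\lambda^2x,\lambda^3y,\lambda^6t),
$$
so the weights on $(x',y',s)$ are $(-22,-33,-6)$. Let $D$ be the intersection
of $R$ with a small round ball about the singular point. It is an invariant
cone on the homology sphere $\Sigma(2,3,11)$. Replacing $D$ by the Milnor fibre
$M$ of the singularity gives the smooth surface $y^2=x^3+t+\delta t^{12}$, for
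small $\delta\neq0$. This is an elliptic $K3$ surface.

Blow up $R$ at the point of $S$ over $t=\infty$. Repeat this with the proper
transform of $S$, until $n-2\geq 1$ blow-ups have been made. All the centres are
fixed points, so the action lifts to the resulting surface $R_n$. The proper
transform $S_n$ of $S$ has square $-n$. A small invariant regular neighbourhood
$N$ of $F_0\cup S_n$ is therefore a copy of $N(n)$, disjoint from $D$. There are
three fixed points on $F_0\cup S_n$.
\begin{itemize}
\item The cusp of $F_0$, with local coordinates $(x,y)$ and weights $(2,3)$.
\item The point $F_0\cap S_n$, with local coordinates $(t,x/y)$ and weights
$(6,-1)$.
\item The point of $S_n$ over $t=\infty$, with weights $(-6,6n-1)$.
\end{itemize}
They are isolated. So the action on $Y=\bd N$ is effective and has no fixed
points, and it is the Seifert action. Set
$$
  V=R_n-\Int(N\cup D),\qquad C=V\cup M .
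$$
The circle acts on $V$, and $H_2(C)=H_2(V)\oplus H_2(M)$. As the blow-ups and
the smoothing take place away from $U\subset N$, we have
$$
  X=N\cup_Y C\cong K3\,\#\,(n-2)\bCP,\qquad
  X'=W\cup_Y C\cong K3_Z\,\#\,(n-2)\bCP .
$$
In both manifolds the exceptional classes $E_1,\dots,E_{n-2}$ are represented
by the total transforms of the exceptional curves, which lie outside $U$. Put
$E=E_1+\dots+E_{n-2}$.

The proper transform in $R_n$ of the fibre over $t=\infty$ is disjoint from
$F_0\cup S_n$, and we take $N$ small enough to miss it. It defines a class
$G\in H_2(V\cup D)=H_2(V)$. That fibre is smooth and transverse to $S$ at the
first centre, so its proper transform misses the later centres. Hence
\begin{equation}
\label{eqn:E1}
  E_1=F-G .
\end{equation}
This relation holds in the homology of $R_n-\Int U$. Since $D$ is a cone on a
homology sphere, it holds in $R_n-\Int(U\cup D)$, and so in both $X$ and $X'$.

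\begin{lem}
\label{lem:milnor}
Let $\Gamma\subset\pi_0\Diff_\bd(M)$ be generated by the Dehn--Seidel twists
along a distinguished basis of vanishing spheres. Then
$\tau_M\in[\Gamma,\Gamma]$.
\end{lem}

\begin{proof}
By Picard--Lefschetz theory, the monodromy $h$ of the Milnor fibration is the
product of these twists, so $h\in\Gamma$. The singularity is weighted
homogeneous of degree $66$ for the weights $(22,33,6)$. This gives
$h^{66}=\tau_M^{\pm1}$ \cite[section 4c]{Seidel1}. In dimension four, the square
of a Dehn--Seidel twist is smoothly isotopic to the identity, by an isotopy
supported near the sphere~\cite{Seidel2}. So every element of
$\Gamma/[\Gamma,\Gamma]$ has order at most two, and
$h^{66}\in[\Gamma,\Gamma]$.
\end{proof}

Choose a surface $B$ of large genus and a circle bundle $Q\to B$ of Euler number
$m$. By lemmas~\ref{lem:family} and~\ref{lem:milnor} there is a family with
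fibre $M$ and boundary $Q\x_{S^1}\bd M$. We glue it to $Q\x_{S^1}V$ and obtain
a family $\cC$ with fibre $C$ and boundary $Q\x_{S^1}Y$. Its monodromy fixes
$H_2(V)$, and in particular $G$. On $H_2(M)$ it acts by products of reflections
in classes of square $-2$.

We can close up $\cC$ in two ways. One is with $\cN=Q\x_{S^1}N$. The other is
with the family $\cW$ which lemma~\ref{lem:family} provides under our assumption
on $\tau_W^m$. Both have trivial monodromy on $H_2$. This gives families
$$
  \cX=\cN\cup\cC,\qquad \cX'=\cW\cup\cC,
$$
with fibres $X$ and $X'$. These fibres are simply connected with $b^+=3$. A
reflection in a class of negative square fixes a maximal positive subspace
pointwise, so $H^+$ is orientable for both families.

The classes $E\in H^2(X)$ and $jf+E\in H^2(X')$ are characteristic and
invariant. Extend the corresponding spin$^c$ structures to $\cX$ and $\cX'$,
with first Chern classes $\kappa$ and $\kappa'$. As $f$ is supported in $W$ and
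$H^2(C)$ has no torsion, the two structures agree on $C$. Their restrictions to
$\cC$ thus differ by a line bundle which is trivial on the fibres. Since
$H^1(C)=0$, this line bundle is pulled back from $B$. Twisting the second
structure by a line bundle from $B$, we arrange that
$$
  \kappa|_{\cC}=\kappa'|_{\cC}.
$$
Then the integer $P_{\cC}(G)$ is the same for $\cX$ and for $\cX'$. We find its
parity from the first family.

\begin{lem}
\label{lem:odd}
$P_{\cC}(G)$ is odd.
\end{lem}

\begin{proof}
By the blow-up formula~\cite{FS1}, the classes $E$ and $E-2E_1$ on $X$ have
expected dimension zero and Seiberg--Witten invariant $\pm1$.
By~\eqref{eqn:E1}, $E-2E_1=E-2F+2G$. So proposition~\ref{prop:glue}(3) gives
$$
  P_{\cC}(G)\equiv P_{\cN}(-F)\pmod 2 .
$$

To compute the right hand side, let $\CP^1\to F_0$ be the normalisation, which
is equivariant. It induces a map from the ruled surface $\cF=Q\x_{S^1}\CP^1$ to
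the interior of $\cN$. The Poincar\'e dual of the image of $[\cF]$ restricts on
a fibre to the dual of $[F_0]=F$, so it equals $\hat F$. Thus
$$
  (\hat F\,\alpha)[\cN,\bd\cN]=\alpha[\cF],\qquad \alpha\in H^4(\cN).
$$
We have $F\cdot F=0$ and $E\cdot F=0$. So the pull-backs of $\hat F$ and $\kappa$
to $\cF$ have degree zero on the fibres, and come from $H^2(B)$. All their
products vanish, and~\eqref{eqn:P} reduces to
$$
  P_{\cN}(-F)=\frac1{24}\,p_1[\cF].
$$
The coordinate $y/x$ on $\CP^1$ has weight $1$. So there are two fixed points on
$\CP^1$, with tangent weights $1$ and $-1$, which map to the cusp and to
$F_0\cap S_n$ respectively. Using the weights of $TN$ listed above, the
localisation formula gives
$$
  p_1[\cF]=\pm m\left(\frac{2^2+3^2}{1}+\frac{6^2+(-1)^2}{-1}\right)=\mp24\,m,
$$
where the sign depends on the convention for associated bundles. Therefore
$P_{\cN}(-F)=\mp m$, which is odd.
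\end{proof}

Now we turn to the second family. By hypothesis and the blow-up formula, the
classes $jf+E$ and $j'f+E-2E_1$ on $X'$ have odd Seiberg--Witten invariant. Their
expected dimension is zero, because $f^2=0$ and $K3_Z$ has $2\chi+3\sigma=0$.
Write $j'-j=2d+8l$. From~\eqref{eqn:E1} and $F=d\,f$ we get
$$
  j'f+E-2E_1=(jf+E)+(j'-j-2d)f+2G=\kappa'|_{X'}+2(4lf)+2G .
$$
Parts (3) and (2) of proposition~\ref{prop:glue} then give
$$
  P_{\cC}(G)\equiv P_{\cW}(4lf)\equiv 0\pmod 2 .
$$
This contradicts lemma~\ref{lem:odd}. \qed

\medskip

\noindent{\em Proof of Theorem~\ref{thm:main1}.}

Here $d=pq$. Let $A\subset\ZZ/4$ be the set of residues of $aq+bp$, for
$0\leq a<p$ and $0\leq b<q$. By proposition~\ref{prop:FS} and
theorem~\ref{thm:main3}, it suffices to show that $A$ meets $A+pq$. This is
certainly so if $A$ has at least three elements. Since $p$ and $q$ are coprime,
we may suppose that $q$ is odd. As $pq\geq3$, there are three cases.
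\begin{itemize}
\item If $p\geq 3$, then $A$ contains the distinct residues $0$, $q$, $2q$.
\item If $p=2$, then $q\geq3$, and $A$ contains $0$, $2$, $q$.
\item If $p=1$, then $q\geq 3$, and $A$ contains $0$, $1$, $2$.
\end{itemize}
So $A$ always has at least three elements. \qed

\medskip

\noindent{\em Proof of Theorem~\ref{thm:main2}.}

Take $f=F$ and $d=1$. Since $a_{-i}=a_i$ and $\Delta_K(1)=1$, the coefficient
$a_0$ is odd. Let $i$ be odd with $a_i$ odd. Changing the sign of $i$ if
necessary, we have $i\equiv1\pmod 4$. By proposition~\ref{prop:FS}, $0$ and
$2iF$ are odd basic classes of $K3_K$, and $2i\equiv 2\pmod 8$. So
theorem~\ref{thm:main3} applies.

Finally, the Arf invariant of $K$ is the reduction modulo $2$ of
$\frac12\Delta_K''(1)=\sum_{i>0}i^2a_i$. If it is one, then $a_i$ is odd for some
odd $i$. \qed

\end{document}
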